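\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BH}{\mathbb{H}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\so}{\mathfrak{so}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
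\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\sysg}{sysg}

\title[Minimal submanifolds of congruence manifolds]{Minimal submanifolds and higher systoles of congruence hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the volume of a closed minimal $k$-dimensional submanifold in a principal congruence cover of a closed arithmetic hyperbolic manifold defined by a quadratic form. For a level of norm $q$ we obtain $q^{(k-1)\max(5,k+1)/2-o(1)}$. The injectivity radius gives $q^{2(k-1)}$, and totally geodesic submanifolds show that our exponent is correct up to a factor $1-1/k$. We also raise the growth exponent of the systolic genus of congruence three-manifolds from $1/3$ to $4/9$, and the distance exponent of the Guth--Lubotzky codes from $1/5$ to $1/4$.
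\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the size of minimal submanifolds in congruence covers of hyperbolic manifolds. For a closed hyperbolic $n$-manifold $M$ and $2\leq k\leq n$, let $v_k(M)$ be the infimum of the masses of the non-zero stationary integral $k$-varifolds in $M$. It is a lower bound for the volume of every closed minimal $k$-dimensional submanifold, and for the volume of every homologically non-trivial $k$-cycle. We ask how quickly $v_k$ grows along the principal congruence covers of a fixed arithmetic manifold.

The study of higher systoles in such covers goes back to Gromov \cite[\S3.C]{Gromov}; see \cite{BW} for a recent account. There are two standard estimates. The injectivity radius grows logarithmically with the level, with explicit constants due to Buser--Sarnak \cite{BS}, Katz--Schaps--Vishne \cite{KSV} and Murillo \cite{Murillo}, and Anderson's monotonicity formula \cite{Anderson} turns this into a polynomial lower bound for $v_k$. Totally geodesic submanifolds, when they exist, give an upper bound. The exponent in the first estimate is linear in $k$, while that in the second is quadratic.

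The gap is already present for surfaces. Belolipetsky \cite{Bel} placed the growth exponent of the systolic genus of congruence three-manifolds between $1/3$ and $1/2$, asked for the actual rate, and suggested that $1/3$ is not optimal. In dimension four the same gap leaves the distance exponent of the quantum codes of Guth and Lubotzky \cite{GL} between $1/5$ and $3/10$. We show that the estimate coming from the injectivity radius is not sharp for any $k\geq2$, and that the totally geodesic exponent is asymptotically correct as $k$ grows.

Our strategy is to follow the growth of a minimal submanifold through balls which are much too large to be embedded. Over each point of such a ball lies a cluster of elements of the congruence subgroup. Up to a certain radius, the congruence condition forces every cluster to satisfy a polynomial identity. We then keep track of the space of all polynomials of bounded degree which vanish on the cluster. As the radius increases, this space can shrink only a bounded number of times. While it stays the same it is locally constant, and so the growth takes place in the covering space defined by its stabiliser. The identity shows that the stabiliser preserves a totally geodesic subspace of dimension less than $k$, and in such a covering space a minimal $k$-dimensional submanifold grows as quickly as it does in $\BH^n$.

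\subsection{Main result for manifolds defined by quadratic forms}\label{se:forms}

Let $K\subset\BR$ be a totally real number field and let
$$f=a_0x_0^2+\cdots+a_nx_n^2,\qquad a_i\in\CO_K,$$
be anisotropic over $K$, with $a_0<0<a_1,\ldots,a_n$. Assume that $f$ is definite at all the other real places of $K$. Let $\CQ$ be the even Clifford algebra of $f$ over $\CO_K$, and let $\Gamma=\Spin_f(K)\cap\CQ$. This group acts cocompactly on $\BH^n$. For a non-zero ideal $I\subseteq\CO_K$ we put
\begin{equation}\label{eq:cong}
\Gamma(I)=\Gamma\cap(1+I\CQ),\qquad M_I=\Gamma(I)\backslash\BH^n,\qquad q=\#(\CO_K/I).
\end{equation}
When $q$ is large, $M_I$ is a closed hyperbolic manifold.

\begin{theorem}\label{thm:main}
Let $2\leq k\leq n$ and
$$\sigma_k=\frac{(k-1)\max(5,k+1)}{2}.$$
There is a constant $C$, depending only on $K$ and $f$, such that
$$v_k(M_I)\geq q^{\sigma_k}\exp\bigl(-C\sqrt{\log q}\bigr)$$
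for every ideal $I$ of sufficiently large norm $q$.
\end{theorem}

Suppose that $I$ is coprime to $2a_0\cdots a_n$. Then $[\Gamma:\Gamma(I)]\leq q^{n(n+1)/2}$ by \cite[\S5]{Murillo}. The same bound for the form $a_0x_0^2+\cdots+a_kx_k^2$ gives an immersed totally geodesic submanifold of volume $O(q^{k(k+1)/2})$. Along these ideals we therefore have
\begin{equation}\label{eq:twosided}
\Bigl(1-\frac1k\Bigr)\frac{k(k+1)}2-o(1)\leq\frac{\log v_k(M_I)}{\log q}\leq\frac{k(k+1)}2+o(1),
\end{equation}
whatever the dimension $n\geq k$ of the ambient manifold.

\subsection{Main result for three-manifolds}\label{se:three}

In dimension three we can do better, and we can treat every closed arithmetic commensurability class. Let $K$ now be a number field with exactly one complex place. Let $\CQ$ be an order in a quaternion division algebra over $K$ which is ramified at all real places, and let $\Gamma\subset\SL_2(\BC)$ be its group of elements of norm one. Define $\Gamma(I)$, $M_I$ and $q$ by \eqref{eq:cong}. Here $\vol(M_I)\ll q^3$, by \cite[\S4]{KSV}.

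\begin{theorem}\label{thm:three}
For every $\eps>0$ and every ideal $I$ of sufficiently large norm,
$$v_2(M_I)\gg_\eps q^{4/3-\eps}.$$
In particular $v_2(M_I)\gg_\eps\vol(M_I)^{4/9-\eps}$.
\end{theorem}

\subsection{Relation to earlier work and further remarks}

In the setting of Theorem \ref{thm:main}, Murillo \cite{Murillo} proved that the injectivity radius of $M_I$ is at least $2\log q-O(1)$, and the appendix to that paper shows that the constant is sharp. Together with \cite{Anderson} this yields $v_k(M_I)\gg q^{2(k-1)}$. To our knowledge this is the best general bound in the literature, and the same route is taken in the recent paper \cite{HY}. The exponents of $q$ compare as follows.
\begin{center}
\begin{tabular}{l|cccccc}
$k$&2&3&4&5&6&10\\\hline
injectivity radius&2&4&6&8&10&18\\
Theorem \ref{thm:main}&2.5&5&7.5&12&17.5&49.5\\
totally geodesic&3&6&10&15&21&55
\end{tabular}
\end{center}
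For three-manifolds, the exponent $4/9$ replaces the exponent $1/3$ of \cite[Proposition 3.1]{Bel}. By \cite[Proposition 3.2]{Bel} it cannot in general be raised above $1/2$. We expect the totally geodesic exponent to be the true one whenever such submanifolds exist, but we do not prove this for any $k<n$.

Several ingredients have close antecedents. The identities in \S\ref{se:identities} belong to the determinant method of Jarn\'ik \cite{Jarnik}, Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}. Two of them use the fact that points of a quadric which agree modulo $I$ satisfy a linear congruence modulo $I^2$. This fact underlies the systole bounds of \cite{BS,KSV,Murillo}, and it serves to lower the modulus in the circle method in \cite{Sardari,HSS}. Proposition \ref{prop:expansion} is a variant of the linear isoperimetric inequality in negative curvature \cite{Yau}. Growth estimates for minimal submanifolds have been combined with spectral gaps by Fr\k{a}czyk and Lowe \cite{FL}, whereas no spectral information is used here. Finally, the use of a chain of algebraic conditions of bounded length is reminiscent of the escape from subvarieties of Eskin--Mozes--Oh \cite{EMO}. The main new step is Theorem \ref{thm:criterion}, which converts an identity on clusters into a volume bound without any estimate for the size of a cluster.

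\subsection{Plan of the paper}

In \S\ref{se:setup} we introduce clusters and state the volume criterion. Its geometric input is established in \S\ref{se:expansion}, and the criterion is proved in \S\ref{se:criterion}. Section \ref{se:identities} contains all the arithmetic. Theorems \ref{thm:main} and \ref{thm:three} are deduced in \S\ref{se:proofs}. The appendix gives the consequences for systoles, surface subgroups and codes.

\subsection{Notation and conventions}

Implied constants may depend on $K$, $f$ and $\CQ$, and on any parameter shown as a subscript, but never on $I$. A \emph{$p$-plane} is a complete totally geodesic submanifold of $\BH^n$ of dimension $p$, so that a $0$-plane is a point. We write $X^R$ for the open $R$-neighbourhood of a set $X$.

\section{Set-up and a volume criterion}\label{se:setup}

\subsection{Stationary varifolds}

We refer to \cite{Simon} for the basic theory. An integral $k$-varifold has a weight measure $\mu$ and a tangent plane $\Pi$ at $\mu$-almost every point. It is stationary if
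\begin{equation}\label{eq:stationary}
\int\dv_\Pi Y\,d\mu=0
\end{equation}
for every compactly supported smooth vector field $Y$, where $\dv_\Pi Y$ is the trace of $\nabla Y$ on $\Pi$. By rectifiability and smoothing, \eqref{eq:stationary} also holds for compactly supported Lipschitz fields. Stationarity is a local condition, so it is preserved on pulling back to a covering space.

In a hyperbolic manifold of injectivity radius greater than $1$, the monotonicity formula (see \cite{Anderson,Simon}) gives
\begin{equation}\label{eq:seed}
\mu(B(y,1))\geq c_0\qquad(y\in\operatorname{supp}\mu),
\end{equation}
where $c_0>0$ depends only on the dimensions.

\subsection{Clusters}

Let $G$ be either $\Spin_f(\BR)$, inside the real even Clifford algebra, or $\SL_2(\BC)$, inside the algebra of $2\times2$ complex matrices. A \emph{polynomial} on $G$ is the restriction of a real polynomial on the ambient real vector space. Translations of $G$ preserve degrees. Let $\rho:G\to\SO^\circ(n,1)$ be the double cover. If $P$ is a plane and $U\subseteq\BR^{n,1}$ is its linear span in the hyperboloid model, we write $G_P$ for the connected subgroup of $G$ with Lie algebra $\so(U)$.

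\begin{definition}
A map $\Phi:G^m\to\BR^l$ is \emph{$k$-nondegenerate of degree $D$} if its components are polynomials of degree at most $D$ in each argument, and if there is no $k$-plane $P$ and no $g\in G$ for which $\Phi$ vanishes identically on $(G_Pg)^m$.
\end{definition}

For a discrete subgroup $\Delta\subset G$, points $x,y\in\BH^n$ and $t\geq0$, we define the \emph{cluster}
$$\CC(x,y;t)=\{\gamma\in\Delta:d(x,\gamma y)\leq t\}.$$

\begin{theorem}\label{thm:criterion}
Let $2\leq k\leq n$ and $T\geq1$. Assume that $\Delta$ acts freely on $\BH^n$, and that $M=\Delta\backslash\BH^n$ is closed with injectivity radius greater than $1$. Suppose that some $k$-nondegenerate map $\Phi$ of degree $D$ vanishes on $\CC(x,y;T)^m$ for all $x,y\in\BH^n$. Then
$$v_k(M)\geq\exp\bigl((k-1)T-C\sqrt T\bigr),$$
where $C$ depends only on $G$ and $D$.
\end{theorem}

The choice $\Phi(g_1,g_2)=g_1-g_2$ corresponds to taking $T$ below the injectivity radius.

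\section{Expansion away from a plane}\label{se:expansion}

This section is devoted to the following estimate.

\begin{proposition}\label{prop:expansion}
Let $2\leq k\leq n$. Let $\Lambda$ be a discrete group of isometries acting freely on $\BH^n$ and preserving a plane $P$ of dimension at most $k-1$. Let $\mu$ be the weight of a stationary integral $k$-varifold in $\Lambda\backslash\BH^n$. Then for every Borel set $X\subseteq\Lambda\backslash\BH^n$ and every $R>0$,
$$\mu(X^R)\geq c_1e^{(k-1)R}\mu(X),$$
where $c_1\in(0,1]$ depends only on $k$.
\end{proposition}

\subsection{A vector field}

Put $r=d(\cdot,P)$, $\tau=\tanh r$ and $a=(k-1)^2/8$, and define
$$Y=e^{a\tau^2}\tau\nabla r=e^{a\tau^2}\nabla\log\cosh r.$$
Since $\cosh^2r$ is smooth, so is $Y$. It is invariant under $\Lambda$. We write $Y^\Pi$ for its orthogonal projection to a tangent $k$-plane $\Pi$.

\begin{lemma}\label{le:field}
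For every $\Pi$ we have
$$1\leq\dv_\Pi Y\leq(k+2a)e^a\qquad\text{and}\qquad\dv_\Pi Y\geq(k-1)|Y^\Pi|.$$
\end{lemma}

\begin{proof}
By continuity we may work off $P$. Let $p=\dim P$. The Hessian of $r$ vanishes in the radial direction, and its other eigenvalues are $\tanh r$ and $\coth r$, with multiplicities $p$ and $n-p-1$. The corresponding eigenvalues of $\nabla(\tau\nabla r)$ are $1-\tau^2$, $\tau^2$ and $1$.

Let $b$ be the trace on $\Pi$ of the orthogonal projection to the second eigenspace, so that $0\leq b\leq p\leq k-1$. Put
$$z=\tau|(\nabla r)^\Pi|,\qquad w=1-\tau^2.$$
Then $0\leq z\leq1$, $0\leq w\leq1-z^2$ and $|Y^\Pi|=e^{a\tau^2}z$. Moreover
$$e^{-a\tau^2}\dv_\Pi Y=k-z^2-wb+2awz^2.$$
This gives the upper bound. For the two lower bounds it suffices to show that
$$k-z^2-w(k-1-2az^2)\geq\max(1,(k-1)z).$$
The left-hand side is affine in $w$. At $w=0$ it is at least $k-1$. At $w=1-z^2$ it equals
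$$(1-z^2)(1+2az^2)+(k-1)z^2,$$
which is at least $1$. Since $1+2az^2\geq(k-1)z$, it is also at least $(k-1)z(1-z^2+z)\geq(k-1)z$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:expansion}}

By inner regularity we may assume that $X$ is compact and non-empty. Let $\theta=e^{-(k-1)R}$ and
$$u=\max\bigl(0,\,e^{-(k-1)d(\cdot,X)}-\theta\bigr).$$
This function is Lipschitz and compactly supported. It is constant on $X$ and on the complement of $X^R$, so its tangential gradient vanishes $\mu$-almost everywhere on these sets. On $X^R\setminus X$ the tangential gradient has length at most $(k-1)(u+\theta)$. Applying \eqref{eq:stationary} to $uY$ and using Lemma \ref{le:field}, we obtain
$$\int u\dv_\Pi Y\,d\mu\leq\int_{X^R\setminus X}(u+\theta)(k-1)|Y^\Pi|\,d\mu\leq\int_{X^R\setminus X}(u+\theta)\dv_\Pi Y\,d\mu.$$
As $u=1-\theta$ on $X$, this rearranges to
$$\int_X\dv_\Pi Y\,d\mu\leq\theta\int_{X^R}\dv_\Pi Y\,d\mu.$$
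The proposition follows with $c_1=e^{-a}/(k+2a)$.\qed

\section{Growth beyond the injectivity radius}\label{se:criterion}

In this section we prove Theorem \ref{thm:criterion}, whose hypotheses we assume throughout. Let $\CP$ be the space of polynomials of degree at most $D$ on $G$, on which $G$ acts by left translation, and let $N=\dim\CP$. We need the following group-theoretic fact, whose proof is postponed to \S\ref{se:group}.

\begin{lemma}\label{le:group}
Let $E\subseteq\CP$ be a subspace and let $\Lambda_E$ be its stabiliser in $\Delta$. Then either $\Lambda_E$ preserves a plane of dimension at most $k-1$, or $E$ is invariant under $G_P$ for some $k$-plane $P$.
\end{lemma}

\subsection{The equations of a cluster}

Fix a non-zero stationary integral $k$-varifold in $M$, with weight $\mu$, and a point $y\in\BH^n$ lying over its support. We also write $\mu$ for the pull-back to any covering space of $M$. Define
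$$E(x,t)=\{\varphi\in\CP:\varphi\text{ vanishes on }\CC(x,y;t)\},$$
and let $e(x,t)$ be the codimension of $E(x,t)$ in $\CP$. Thus $e(x,t)\geq1$ if and only if the cluster is non-empty. We have $E(\gamma x,t)=\gamma E(x,t)$ for $\gamma\in\Delta$, and the triangle inequality gives
\begin{equation}\label{eq:nested}
E(x',t')\subseteq E(x,t)\qquad\text{whenever }d(x,x')\leq t'-t.
\end{equation}

\begin{lemma}\label{le:stabiliser}
Let $E=E(x,t)$, where $t\leq T$ and $e(x,t)\geq1$. Then $\Lambda_E$ preserves a plane of dimension at most $k-1$.
\end{lemma}

\begin{proof}
Let $\CC=\CC(x,y;t)$ and let $Z\supseteq\CC$ be the common zero set of $E$ in $G$. If we fix all arguments but the first in $\CC$, then each component of $\Phi$ becomes an element of $E$. Hence $\Phi$ vanishes on $Z\times\CC^{m-1}$. Treating the other arguments in turn, we find that $\Phi$ vanishes on $Z^m$. If $E$ were invariant under $G_P$ for a $k$-plane $P$, then $Z$ would contain $G_Pg$ for any $g\in\CC$, contrary to the nondegeneracy of $\Phi$. Now apply Lemma \ref{le:group}.
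\end{proof}

\subsection{A recursion}

For $j\geq1$ consider the closed $\Delta$-invariant set
$$\Omega_j(t)=\{x\in\BH^n:e(x,t)\geq j\},$$
and put $V_j(t)=\mu(\Delta\backslash\Omega_j(t))$.

\begin{proposition}\label{prop:recursion}
For $j\geq1$, $0\leq t\leq T$ and $R>0$ we have
$$V_j(t+R)\geq c_1e^{(k-1)R}\bigl(V_j(t)-V_{j+1}(t+2R)\bigr).$$
\end{proposition}

\begin{proof}
Let $X=\Omega_j(t)\setminus\Omega_{j+1}(t+2R)$. For $x\in X$ we have
$$j\leq e(x,t)\leq e(x,t+2R)\leq j,$$
so $E(x,t)=E(x,t+2R)$ and this space has codimension $j$. If $x'\in X$ and $d(x,x')\leq2R$, then \eqref{eq:nested} gives $E(x,t+2R)\subseteq E(x',t)$. Comparing codimensions, we conclude that $E(x,t)=E(x',t)$.

Partition $X$ into the sets $X_E=\{x\in X:E(x,t)=E\}$. These are Borel, and only countably many are non-empty, since clusters are finite subsets of $\Delta$. By the previous paragraph the neighbourhoods $X_E^R$ are pairwise disjoint. We have $\gamma X_E=X_{\gamma E}$ for $\gamma\in\Delta$. Hence
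$$\Delta\backslash X=\bigsqcup_E\Lambda_E\backslash X_E,\qquad\Delta\backslash X^R=\bigsqcup_E\Lambda_E\backslash X_E^R,$$
where $E$ runs over representatives of the $\Delta$-orbits of subspaces with $X_E\neq\varnothing$.

The set $\Lambda_E\backslash X_E^R$ is the $R$-neighbourhood of $\Lambda_E\backslash X_E$ in $\Lambda_E\backslash\BH^n$. By Lemma \ref{le:stabiliser}, Proposition \ref{prop:expansion} applies in each of these covering spaces. Summing over $E$ gives
$$\mu(\Delta\backslash X^R)\geq c_1e^{(k-1)R}\mu(\Delta\backslash X).$$
It remains to note that $X^R\subseteq\Omega_j(t+R)$, by \eqref{eq:nested}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

Let $R=\sqrt T$. We start from the pair $(j,t)=(1,1)$, for which $V_j(t)\geq c_0$ by \eqref{eq:seed}. As long as $t\leq T$, we make one of two moves.
\begin{enumerate}
\item If $V_{j+1}(t+2R)\geq\frac12V_j(t)$, we pass to $(j+1,t+2R)$.
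\item Otherwise we pass to $(j,t+R)$. In this case Proposition \ref{prop:recursion} gives $V_j(t+R)\geq\frac12c_1e^{(k-1)R}V_j(t)$.
\end{enumerate}
The quantity $V_j(t)$ remains positive, so $j\leq N$ throughout and there are fewer than $N$ moves of the first kind. The process stops with $t>T$. The number $\ell$ of moves of the second kind therefore satisfies
$$T-1-2NR\leq\ell R\leq T+R.$$
Consequently
$$\mu(M)\geq c_02^{-N}(c_1/2)^\ell e^{(k-1)\ell R}\geq\exp\bigl((k-1)T-C\sqrt T\bigr),$$
with $C$ depending only on $n$ and $N$.\qed

\subsection{Proof of Lemma \ref{le:group}}\label{se:group}

We use the theorem that a connected Lie subgroup of $\SO^\circ(p,1)$, $p\geq2$, which acts irreducibly on $\BR^{p,1}$ is the whole group \cite[Theorem 1.1]{DO}. The argument below is standard; compare \cite{CG}.

The group $\Delta$ has no elliptic or parabolic elements. If $\Lambda_E$ is elementary, it therefore preserves a point or a geodesic, and we are done because $k\geq2$. Suppose that it is non-elementary. The stabiliser of $E$ in $G$ is a real algebraic group, so it has finitely many components. Its identity component $H$ thus contains a subgroup of finite index in $\Lambda_E$, and fixes no point of $\BH^n\cup\partial\BH^n$.

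Choose an $H$-invariant subspace $U\subseteq\BR^{n,1}$ which is not positive definite and has the least possible dimension. It is non-degenerate, since otherwise its radical would be an invariant null line. So $U$ is Lorentzian, and the absence of fixed points gives $\dim U\geq3$. It is also irreducible: a proper non-zero invariant subspace would be positive definite, and its orthogonal complement in $U$ would contradict the choice of $U$. By the theorem just quoted, the Lie algebra
$$\mathfrak h\subseteq\so(U)\oplus\so(U^\perp)$$
of $H$ projects onto $\so(U)$, which is simple and non-compact. The intersection $\mathfrak h\cap\so(U)$ is an ideal of $\so(U)$. It is non-zero, since otherwise $\mathfrak h$ would embed in the compact algebra $\so(U^\perp)$. Hence $H\supseteq G_{P'}$, where $P'$ is the plane spanning $U$.

The limit set of $H$ is $\partial P'$. Since $\Lambda_E$ normalises $H$, it preserves $P'$. If $\dim P'\leq k-1$ we have the first alternative. Otherwise any $k$-plane $P\subseteq P'$ gives the second.\qed

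\section{Identities for congruent elements}\label{se:identities}

We now take $\Delta=\Gamma(I)$ and construct the maps $\Phi$. Let us call a number $\kappa>0$ \emph{$k$-admissible} if there are a $k$-nondegenerate map $\Phi$ and a constant $C$, both independent of $I$, such that $\Phi$ vanishes on $\CC(x,y;t)^m$ for all $x,y\in\BH^n$ and all $0\leq t\leq\kappa\log q-C$.

\begin{theorem}\label{thm:identities}
Let $2\leq k\leq n$.
\begin{enumerate}
\item In the setting of \S\ref{se:forms}, the number $(k+1)/2$ is $k$-admissible.
\item In the setting of \S\ref{se:forms}, the number $5/2$ is $k$-admissible.
\item In the setting of \S\ref{se:three}, every positive $\kappa<4/3$ is $2$-admissible.
\end{enumerate}
\end{theorem}

\subsection{Preliminary estimates}

Fix $o\in\BH^n$. By cocompactness, for any $x,y$ there are $\alpha,\beta\in\Gamma$ with $d(x,\alpha o)$ and $d(y,\beta o)$ bounded. If $\gamma_i\in\CC(x,y;t)$, then the elements
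\begin{equation}\label{eq:si}
s_i=\alpha^{-1}\gamma_i\beta\in\Gamma
\end{equation}
are congruent to each other modulo $I\CQ$ and satisfy $d(o,s_io)\leq t+O(1)$.

A translation of length $d$ along a geodesic through $o$ has coordinates $O(e^{d/2})$ in the ambient algebra, and its image under $\rho$ has eigenvalues $e^d,1,\ldots,1,e^{-d}$. The Cartan decomposition therefore gives
\begin{equation}\label{eq:size}
\|s_i^{\pm1}\|\ll e^{t/2},\qquad\rho(s_i)=L_i+O(1),
\end{equation}
where $L_i$ is a matrix of rank one and of norm $O(e^t)$.

At the other archimedean places of $K$ the group is compact, so any fixed polynomial in the $s_i$ with coefficients in $K$ is bounded there. If the value $\xi$ of such a polynomial is a non-zero element of $I^\nu$, then its norm is at least $q^\nu$ in absolute value. Hence
\begin{equation}\label{eq:liouville}
|\xi|\gg\begin{cases}q^\nu&\text{in the setting of \S\ref{se:forms}},\\q^{\nu/2}&\text{in the setting of \S\ref{se:three}},\end{cases}
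\end{equation}
with an implied constant depending on the polynomial.

\subsection{Four points}

We prove part (1). For square matrices $g_1,\ldots,g_4$ of equal size put
$$\CM(g_1,\ldots,g_4)=\begin{pmatrix}g_3-g_1&g_4-g_1\\g_3-g_2&g_2-g_4\end{pmatrix}.$$
We may write this as $\sum_iA_i\otimes g_i$, where each of the four $2\times2$ matrices $A_i$ has rank one. The rank of $\CM$ does not change if all the $g_i$ are multiplied on the left, or on the right, by the same invertible matrix. Let $\Phi(\gamma_1,\ldots,\gamma_4)$ be the list of all minors of size $2k+2$ of $\CM(\rho(\gamma_1),\ldots,\rho(\gamma_4))$, where $\rho$ is written in the coordinates $x_0,\ldots,x_n$.

Let the $\gamma_i$ lie in a cluster and define $s_i$ by \eqref{eq:si}. The matrices $\rho(s_i)$ have entries in $\CO_K$ and are congruent modulo $I$. So every component of $\Phi(s_1,\ldots,s_4)$ lies in $I^{2k+2}$. On the other hand, \eqref{eq:size} gives
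$$\CM(\rho(s_1),\ldots,\rho(s_4))=\sum_{i=1}^4A_i\otimes L_i+O(1),$$
and the sum has rank at most four. On expanding a minor by multilinearity in its columns, every term with more than four columns from this sum vanishes. Every minor is therefore $O(e^{4t})$. By \eqref{eq:liouville}, we have $\Phi(s_1,\ldots,s_4)=0$ when $t\leq\frac{k+1}2\log q-C$. The invariance of the rank then gives $\Phi(\gamma_1,\ldots,\gamma_4)=0$.

To check nondegeneracy, let $U$ be the span of a $k$-plane. For $X_i\in\so(U)$ we have
$$\CM(e^{\eps X_1},\ldots,e^{\eps X_4})=\eps\CM(X_1,\ldots,X_4)+O(\eps^2).$$
It suffices to find $X_i$ for which $\CM(X_1,\ldots,X_4)$ is invertible on $U\oplus U$. Its determinant is a polynomial in the $X_i$, so we may complexify and look for complex skew-symmetric matrices of size $k+1$. By taking block diagonal matrices, we reduce to the sizes $2$ and $3$.

In size $2$, take $X_1=X_2=0$ and let $X_3=X_4$ be invertible. In size $3$, take $X_1=0$ and let $X_3,X_4,X_2$ be the cross products with the first, second and third standard basis vectors respectively. A vector $(u,w)$ in the kernel then satisfies
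$$(w_3,\,-u_3,\,u_2-w_1)=0,\qquad(u_2-w_2-w_3,\,w_1-u_1-u_3,\,u_2+w_1)=0.$$
These equations force $u=w=0$.\qed

\subsection{Five points}

We prove part (2). Let $b\mapsto\bar b$ be the anti-involution of the Clifford algebra which reverses products of vectors, so that $\bar g=g^{-1}$ on $G$. Let $[b]$ be the scalar part of $b$. It satisfies $[bc]=[cb]$. Define an alternating form
$$\omega(b_1,b_2,b_3,b_4)=\sum_{\pi\in S_4}\sgn(\pi)\bigl[b_{\pi(1)}\bar b_{\pi(2)}b_{\pi(3)}\bar b_{\pi(4)}\bigr],$$
analogous to the Kraines form of quaternionic geometry \cite{Kraines}, and put
$$\Phi(g_0,\ldots,g_4)=\omega(g_1-g_0,\ldots,g_4-g_0).$$
This is invariant under simultaneous left or right translation by $G$.

Let $\gamma_0,\ldots,\gamma_4\in\Gamma(I)$ and $b_i=\gamma_i\gamma_0^{-1}-1\in I\CQ$. The equation $(1+b_i)(1+\bar b_i)=1$ shows that $\bar b_i\equiv-b_i$ modulo $I^2\CQ$. Hence
$$\Phi(\gamma_0,\ldots,\gamma_4)=\omega(b_1,\ldots,b_4)\equiv\sum_{\pi\in S_4}\sgn(\pi)\bigl[b_{\pi(1)}b_{\pi(2)}b_{\pi(3)}b_{\pi(4)}\bigr]\pmod{I^5}.$$
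The last sum is zero, because a cyclic shift of the four factors preserves the scalar part and is an odd permutation. So $\Phi(\gamma_0,\ldots,\gamma_4)\in I^5$. If the $\gamma_i$ lie in a cluster, then this value equals $\Phi(s_0,\ldots,s_4)$, which is $O(e^{2t})$ by \eqref{eq:size}. By \eqref{eq:liouville} it vanishes when $t\leq\frac52\log q-C$.

It remains to show that $\Phi$ does not vanish on $G_P^5$ when $P$ is a $2$-plane. The even Clifford algebra $B$ of the span of $P$ is a split real quaternion algebra, the bar is its standard involution, and $G_P\cong\SL_2(\BR)$ is its group of elements of norm one. The differences $g-1$, with $g\in G_P$, span $B$. So it suffices to see that $\omega$ is non-zero on $B$. Let $1,i,j,ij$ be a standard basis. Distinct elements $b,c$ of this basis satisfy $b\bar c=-c\bar b$ and $\bar bc=-\bar cb$. All terms in the definition of $\omega$ are therefore equal, and
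$$\omega(1,i,j,ij)=24\,(ij)^2\neq0.$$
This proves part (2).\qed

\subsection{Many points in dimension three}

We prove part (3). For $D\geq1$ put
$$m=\sum_{l=0}^D(l+1)^2,\qquad W=\sum_{l=0}^Dl(l+1)^2,$$
and define a map to $\BC=\BR^2$ by
$$\Phi(g_1,\ldots,g_m)=\det\Bigl(\bigl(2-\tr(g_ig_j^{-1})\bigr)^D\Bigr)_{1\leq i,j\leq m}.$$
It is invariant under simultaneous left or right translation.

Let $\pi_l$ be the $l$-th symmetric power of the standard representation of $\SL_2(\BC)$. The function $(2+\tr g)^D$ is the character of $(\pi_0\oplus\pi_0\oplus\pi_1)^{\otimes D}$, whose irreducible constituents are exactly $\pi_0,\ldots,\pi_D$. Replacing $g$ by $-g$, we obtain
$$(2-\tr g)^D=\sum_{l=0}^D\lambda_l\tr\pi_l(g),\qquad\lambda_l\neq0.$$
It follows that
\begin{equation}\label{eq:factor}
\Phi(g_1,\ldots,g_m)=\det\bigl(\pi_l(g_i)_{ab}\bigr)\det\bigl(\pi_l(g_i^{-1})_{ba}\bigr)\prod_{l=0}^D\lambda_l^{(l+1)^2},
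\end{equation}
where rows are indexed by $i$ and columns by the $m$ triples $(l,a,b)$. The matrix coefficients of $\pi_0,\ldots,\pi_D$ are linearly independent, so both determinants are non-zero regular functions on the irreducible complex variety $\SL_2(\BC)^m$. For a $2$-plane $P$ the group $G_P$ is conjugate to $\SL_2(\BR)$, and its cosets are Zariski dense in $\SL_2(\BC)$ over $\BC$. Thus $\Phi$ is $2$-nondegenerate.

For $\gamma\in\Gamma(I)$, the number $2-\tr\gamma$ is the reduced norm of $\gamma-1$ and lies in $I^2$. So the values of $\Phi$ on a cluster lie in $I^{2Dm}$. By \eqref{eq:size} and \eqref{eq:factor} they are $O_D(e^{Wt})$. By \eqref{eq:liouville} they vanish when
$$t\leq\frac{Dm}W\log q-C_D.$$
Since $m\sim D^3/3$ and $W\sim D^4/4$, the ratio $Dm/W$ tends to $4/3$ as $D\to\infty$.\qed

\section{Proofs of the main results}\label{se:proofs}

By cocompactness, only finitely many conjugacy classes of $\Gamma$ consist of elements which move some point of $\BH^n$ a distance at most $2$. A given element other than the identity lies in $\Gamma(I)$ for only finitely many $I$, and $\Gamma(I)$ is normal in $\Gamma$. So for large $q$ the group $\Gamma(I)$ acts freely, and $M_I$ has injectivity radius greater than $1$. If $\kappa$ is $k$-admissible, we may then apply Theorem \ref{thm:criterion} with $T=\kappa\log q-O_\kappa(1)$ to obtain
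\begin{equation}\label{eq:final}
v_k(M_I)\geq q^{(k-1)\kappa}\exp\bigl(-C_\kappa\sqrt{\log q}\bigr).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
By parts (1) and (2) of Theorem \ref{thm:identities}, we may take $\kappa=\frac12\max(5,k+1)$ in \eqref{eq:final}.\qed

\subsection{Proof of Theorem \ref{thm:three}}
We may assume that $\eps<1$. By part (3) of Theorem \ref{thm:identities}, we may take $k=2$ and $\kappa=\frac43-\frac\eps2$ in \eqref{eq:final}. The second assertion follows from $\vol(M_I)\ll q^3$.\qed

\appendix

\section{Systoles, surface subgroups and codes}

We record here what our theorems give for the invariants studied in \cite{Bel,GL,Murillo}. Throughout, $\eps>0$ is arbitrary and $q$ is sufficiently large.

\subsection{Systoles and systolic genus}

For $A=\BZ$ or $\BZ/2\BZ$, let $\sys_k(M;A)$ be the infimum of the volumes of Lipschitz $k$-cycles which are non-zero in $H_k(M;A)$. Let $\sysg(M)$ be the least $g\geq2$ such that $\pi_1(M)$ contains the fundamental group of a closed orientable surface of genus $g$. An infimum over the empty set is infinite.

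\begin{corollary}\label{co:systole}
In the setting of \S\ref{se:forms}, for $2\leq k\leq n$ we have
$$\sys_k(M_I;A)\gg_\eps q^{\sigma_k-\eps},\qquad\sysg(M_I)\gg_\eps q^{5/2-\eps}.$$
In the setting of \S\ref{se:three}, both $\sys_2(M_I;A)$ and $\sysg(M_I)$ are $\gg_\eps\vol(M_I)^{4/9-\eps}$.
\end{corollary}

\begin{proof}
Every non-zero class in $H_k(M;A)$ contains a rectifiable cycle of least mass \cite{FF,Fleming}. The associated integral varifold is non-zero and stationary, so $\sys_k(M;A)\geq v_k(M)$.

A $\pi_1$-injective map from a closed orientable surface of genus $g\geq2$ to $M$ is homotopic to a branched minimal immersion \cite{SY,SU}. The induced metric has curvature at most $-1$ away from the branch points, so its area is at most $4\pi(g-1)$ by the Gauss--Bonnet formula. Hence $4\pi(\sysg(M)-1)\geq v_2(M)$. Now apply Theorems \ref{thm:main} and \ref{thm:three}.
\end{proof}

\subsection{The Guth--Lubotzky codes}

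Take $n=4$ in \S\ref{se:forms}. Fix a triangulation of one of the manifolds $M_{I_0}$, with $I_0$ coprime to $2a_0\cdots a_4$. Lift it to the manifolds $M_I$, where $I\subseteq I_0$ is also coprime to $2a_0\cdots a_4$. The mod $2$ boundaries and coboundaries in degree two define a quantum low-density parity-check code. It is shown in \cite[\S\S2--3]{GL} that its length $L$ satisfies $L\asymp\vol(M_I)$, that its dimension is $\gg L$, and that its distance is $\gg\sys_2(M_I;\BZ/2\BZ)$.

\begin{corollary}
These codes have distance $\gg_\eps L^{1/4-\eps}$.
\end{corollary}

\begin{proof}
We have $L\ll q^{10}$, and Corollary \ref{co:systole} gives distance $\gg_\eps q^{5/2-\eps}$.
\end{proof}

The previous lower bound was $L^{1/5}$ \cite{Murillo}, and Guth and Lubotzky \cite{GL} observed that the exponent for their construction is at most $3/10$.

\begin{thebibliography}{99}

\bibitem{Anderson} M. T. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math. \textbf{69} (1982), 477--494.

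\bibitem{Bel} M. Belolipetsky, \emph{On $2$-systoles of hyperbolic $3$-manifolds}, Geom. Funct. Anal. \textbf{23} (2013), 813--827.

\bibitem{BW} M. Belolipetsky and S. Weinberger, \emph{Growth of $k$-dimensional systoles in congruence coverings}, arXiv:2302.03196.

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{BS} P. Buser and P. Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. \textbf{117} (1994), 27--56.

\bibitem{CG} S. S. Chen and L. Greenberg, \emph{Hyperbolic spaces}, in Contributions to analysis, Academic Press, 1974, 49--87.

\bibitem{DO} A. J. Di Scala and C. Olmos, \emph{The geometry of homogeneous submanifolds of hyperbolic space}, Math. Z. \textbf{237} (2001), 199--209.

\bibitem{EMO} A. Eskin, S. Mozes and H. Oh, \emph{On uniform exponential growth for linear groups}, Invent. Math. \textbf{160} (2005), 1--30.

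\bibitem{FF} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. \textbf{72} (1960), 458--520.

\bibitem{Fleming} W. H. Fleming, \emph{Flat chains over a finite coefficient group}, Trans. Amer. Math. Soc. \textbf{121} (1966), 160--186.

\bibitem{FL} M. Fr\k{a}czyk and B. Lowe, \emph{Minimal submanifolds and waists of locally symmetric spaces}, arXiv:2412.01510 and arXiv:2609.40200.

\bibitem{Gromov} M. Gromov, \emph{Systoles and intersystolic inequalities}, S\'emin. Congr. \textbf{1}, Soc. Math. France, 1996, 291--362.

\bibitem{GL} L. Guth and A. Lubotzky, \emph{Quantum error correcting codes and $4$-dimensional arithmetic hyperbolic manifolds}, J. Math. Phys. \textbf{55} (2014), 082202.

\bibitem{HY} S. Hasegawa and H. Yamasaki, \emph{Hyperbolic color codes with constant rate and polynomial distance}, arXiv:2609.16125.

\bibitem{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. \textbf{155} (2002), 553--595.

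\bibitem{HSS} Z. Huang, D. Schindler and A. Shute, \emph{Optimal quantitative weak approximation for projective quadrics}, arXiv preprint, 2024.

\bibitem{Jarnik} V. Jarn\'ik, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. \textbf{24} (1926), 500--518.

\bibitem{KSV} M. G. Katz, M. Schaps and U. Vishne, \emph{Logarithmic growth of systole of arithmetic Riemann surfaces along congruence subgroups}, J. Differential Geom. \textbf{76} (2007), 399--422.

\bibitem{Kraines} V. Y. Kraines, \emph{Topology of quaternionic manifolds}, Trans. Amer. Math. Soc. \textbf{122} (1966), 357--367.

\bibitem{Murillo} P. G. P. Murillo, \emph{Systole of congruence coverings of arithmetic hyperbolic manifolds}, with an appendix by C. D\'oria and P. G. P. Murillo, Groups Geom. Dyn. \textbf{13} (2019), 1083--1102.

\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{Minimal immersions of closed Riemann surfaces}, Trans. Amer. Math. Soc. \textbf{271} (1982), 639--652.

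\bibitem{Sardari} N. T. Sardari, \emph{Optimal strong approximation for quadratic forms}, Duke Math. J. \textbf{168} (2019), 1887--1927.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. \textbf{110} (1979), 127--142.

\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem{Yau} S.-T. Yau, \emph{Isoperimetric constants and the first eigenvalue of a compact Riemannian manifold}, Ann. Sci. \'Ecole Norm. Sup. \textbf{8} (1975), 487--507.

\end{thebibliography}

\end{document}
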